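\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
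\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\HB}{B_{\mathscr{L}'}}
\newcommand{\Loc}{{\rm Locsys}^{tame}_{\mathcal{P}_{\boldsymbol\theta}}}
\newcommand{\XX}{\mathcal{X}_{\mathcal{P}_{\boldsymbol\theta}}}

\title[Nonabelian Hodge Correspondence in Good and Bad Characteristic]{Tame Parahoric Nonabelian Hodge Correspondence in Good and Bad Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group, and let $X$ be a smooth projective curve with a reduced divisor $D$, over an algebraically closed field of characteristic $p$. Li and Sun described tame parahoric $G$-local systems on $X$ as a twisted form of logahoric Higgs bundles on the Frobenius twist $X'$. We determine exactly when such a description exists. It exists for all parahoric weights if $p$ is good for $G$. If $p$ is bad, it exists precisely for the projective line with at most two marked points and for ordinary elliptic curves with none. On every other curve, for semisimple $G$, the two nilpotent fibers are not isomorphic even as abstract stacks.
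\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic $p>0$. Following Ogus--Vologodsky \cite{OV}, one compares local systems on $X$ with Higgs bundles on the Frobenius twist $X'$. Groechenig \cite{Gro} proved that for ${\rm GL}_n$ the two moduli stacks are isomorphic \'etale locally over the Hitchin base. Chen--Zhu \cite{CZ} proved that for a reductive group $G$ they differ by a canonical twist, provided that $p$ does not divide the order of the Weyl group $W$.

In the presence of a reduced divisor $D$ of poles, Shen \cite{Shen1} treated ${\rm GL}_n$ under a condition on the residues. Li--Sun \cite{LS} allowed all residues by using parahoric group schemes $\cP_\bt$. Their main theorem is an isomorphism
\begin{equation}\label{eq main}
\cH\times^{\cA}\XX\longrightarrow \Loc,
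\end{equation}
where $\XX$ is a disjoint union of stacks of logahoric Higgs bundles on $X'$, and $\cH$ is a torsor under a Picard stack $\cA$. They require the weights $\bt$ to have denominators prime to $p$. Their proof also rests on \cite{CZ}, where $p\nmid|W|$ is a standing assumption.

Since then, Fernandez Herrero--Zhang \cite{HZ} have obtained a semistable version of the theorem of Chen--Zhu. De Cataldo--Zhang \cite{dCZ} have given a logarithmic correspondence over an Artin--Schreier cover of the Hitchin base, when $p\nmid |W|$ or $G$ is a product of general linear groups. For ${\rm GL}_n$ and every $p$, Barz \cite{Barz} has a version using root stacks, and Shen \cite{Shen2} has one for semistable parabolic objects with arbitrary weights.

Thus no restriction on $p$ or on the weights is needed for ${\rm GL}_n$. It is natural to ask: \emph{does the correspondence hold for every reductive group, every prime and every weight?} We show that the answer is no, and we find its exact range of validity.

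\subsection{Main Results}
Recall that $p$ is \emph{bad} for a simple group in the following cases: $p=2$ and the type is not $A$; $p=3$ and the type is exceptional; $p=5$ and the type is $E_8$. The prime $p$ is \emph{good} for $G$ if it is bad for no simple factor.

Put $\sL=\Omega_X(D)$, where $D$ may be empty, and let $\sL'$ be its Frobenius twist. As in \cite{LS}, the stack $\XX$ classifies triples $(E,\nabla,\Psi)$, where $(E,\nabla)$ is a tame $\cP_\bt$-local system with zero $p$-curvature and $\Psi$ is a horizontal section of $\Ad(E)\otimes Fr^*\sL'$. Both $\XX$ and $\Loc$ lie over a Hitchin base $\HB$. This is the usual space of sections of $(\fg/\!\!/G)_{\sL'}$ unless $p$ divides $|\pi_1(G_{\rm der})|$. In that case, for instance for ${\rm PGL}_p$, we use a stack that refines it (see \S\ref{sect pre}).

\subsubsection{Good Characteristic}

\begin{thm}[Theorem \ref{thm good}]\label{intro good}
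Suppose that $p$ is good for $G$, and let $\bt$ be any collection of real weights. Then $\cH$ is an $\cA$-torsor over $\HB$ for the fppf topology, and there is a canonical isomorphism \eqref{eq main}. If the center of $G$ is smooth, then $\cH$ is smooth over $\HB$.
\end{thm}

This includes ${\rm SL}_n$ and ${\rm PGL}_n$ for all $p$, the orthogonal and symplectic groups for all odd $p$, and $E_8$ for $p=7$. In general the fppf topology cannot be replaced by the \'etale topology (Remark \ref{rem sl2}). The description of $\XX$ by Higgs bundles needs no hypothesis at all.

\begin{prop}[Proposition \ref{prop X}]
For all $G$, $p$ and $\bt$, there is a finite decomposition
\[
\XX\cong\coprod_{\bl}{\rm Higgs}^{tame}_{\cG'_\bl}(X'),
\]
where $\bl$ runs over certain collections of cocharacters and $\cG'_\bl$ is a smooth affine group scheme with identity component $\cP_{(\bt+\bl)/p}$.
\end{prop}

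\subsubsection{Bad Characteristic}
Call $(X,D)$ \emph{special} if either $X=\mathbb{P}^1$ and $\deg D\le 2$, or $X$ is an ordinary elliptic curve and $D$ is empty. The \emph{degree} of a $\cP_\bt$-torsor records the degrees of the line bundles attached to the characters of $G$. It is always zero if $G$ is semisimple.

\begin{thm}[Theorem \ref{thm iff}]\label{intro iff}
For any $G$, $(X,D)$ and $\bt$, the following are equivalent.
\begin{enumerate}
\item The prime $p$ is good for $G$, or $(X,D)$ is special.
\item Locally on $\HB$ for the fppf topology, there is a degree-preserving isomorphism $\XX\cong\Loc$.
\item There is a degree-preserving isomorphism of $k$-stacks between the fibers of $\XX$ and $\Loc$ over $0\in\HB$.
\end{enumerate}
\end{thm}

The isomorphism in (3) need not be compatible with the $p$-curvature or with any group action. For example, let $G$ be semisimple, let $p$ be bad, and let $X$ have genus at least two. Then the global nilpotent cone of $X'$ is not isomorphic to the stack of $G$-local systems on $X$ with nilpotent $p$-curvature.

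The proof of Theorem \ref{intro good} follows the twisting method of \cite{CZ,LS}. For very good primes, the necessary results on regular centralizers are in Riche \cite{Riche} and Bouthier--\v{C}esnavi\v{c}ius \cite{BC}. The additional work concerns arbitrary weights and the remaining good primes, where the regular centralizer may be non-smooth or defined only over a stack.

The converse starts from the non-reducedness of the centralizer of a regular nilpotent element in bad characteristic, a phenomenon going back to Springer \cite{Spr}. We use it to show that a Borel connection with everywhere regular nilpotent $p$-curvature produces a nonzero section of $\sL^{1-p}$. We then turn the absence of such connections into an invariant of the abstract stack. For this we use filtrations in the sense of Halpern-Leistner \cite{HL} and Heinloth \cite{Hei}.

\subsection{Structure of the Paper}
In \S\ref{sect pre} we fix notation and define the Hitchin base. In \S\ref{sect X} we describe $\XX$ in terms of $X'$. We prove Theorem \ref{intro good} in \S\ref{sect good} and Theorem \ref{intro iff} in \S\ref{sect bad}.

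\section{Preliminaries}\label{sect pre}

Let $G$ be a connected reductive group over $k$. Fix a maximal torus $T$ and a Borel subgroup $B=TU$, and write $\fg,\ft,\fb,\fn$ for the Lie algebras of $G,T,B,U$. Let $R\supseteq R^+\supseteq\Delta$ be the roots, the positive roots and the simple roots. Let $\rho^\vee$ be half the sum of the positive coroots. We put $K=k(X)$, $\cO=k[[z]]$ and $\cK=k((z))$. The relative Frobenius is $Fr:X\to X'$, and $X_S=X\times S$.

\subsection*{Parahoric group schemes}
A \emph{weight} is any $\theta\in X_*(T)\otimes\mathbb{R}$. It defines the parahoric group
\[
\cP_\theta(\cO)=\langle T(\cO),\ U_\alpha(z^{-\lfloor\alpha(\theta)\rfloor}\cO),\ \alpha\in R\rangle\subseteq G(\cK),
\]
with Lie algebra $\fp_\theta(\cO)$. A collection $\bt=(\theta_x)_{x\in D}$ defines a smooth affine group scheme $\cP_\bt$ over $X$ with connected fibers, equal to $G$ away from $D$. We use the following standard facts \cite{BT}.
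\begin{itemize}
\item $T$ is a maximal torus in every fiber of $\cP_\bt$. The root subgroups are the vector groups of the line bundles $\fg_\alpha\otimes\cO_X(\sum_x\lfloor\alpha(\theta_x)\rfloor x)$. Together with $T$ they form an open big cell, which determines $\cP_\bt$. The positive ones and $T$ form a closed subgroup $\cB_\bt$.
\item $G(\cK)=\bigcup_{w\in W}\cP_\theta(\cO)\dot w^{-1}B(\cK)$, where $\dot w\in N_G(T)(k)$ represents $w$. The group $\cP_\theta(\cO)\cap N_G(T)(\cK)$ is the preimage of the stabilizer of $\theta$ in $\mathbb{Z}R^\vee\rtimes W$.
\item The preimages in $\cP_\theta(\cO)$ of Borel subgroups of the special fiber are Iwahori subgroups. Their Lie algebras are the preimages of the Borel subalgebras. All Iwahori subgroups are conjugate under $G(\cK)$.
\end{itemize}
Characters of $G$ extend to $\cP_\bt$, so a torsor has a degree in ${\rm Hom}(X^*(G),\mathbb{Z})$.

\subsection*{Connections}
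A \emph{connection} on an affine $X_S$-scheme $Y$ is an $\cO_X$-linear rule $\partial\mapsto\nabla_\partial$ lifting the vector fields in $\sL^{-1}$ to $S$-derivations of $\cO_Y$. Its \emph{$p$-curvature} is $\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$. It is $p$-linear in $\partial$ and commutes with $\nabla$. Pullbacks from $X'_S$ have a canonical connection with zero $p$-curvature.

Locally $\sL^{-1}$ has a generator $\partial=z\frac{d}{dz}$ with $\partial^p=\partial$. A connection with zero $p$-curvature is then the same as a lift of the corresponding action of $\mu_p$. Since $\mu_p$ is linearly reductive, we have the following lifting property.
\begin{itemize}
\item[$(*)$] An equivariant section of a smooth $\mu_p$-equivariant morphism lifts equivariantly across any equivariant nilpotent thickening of affine schemes.
\end{itemize}

Near $x\in D$, the group $\cP_\bt$ is pulled back from a $\Gm$-equivariant group scheme on the $z$-line. Hence the trivial connection on $G$ extends to $\cP_\bt$.

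Let $\cG$ be $\cP_\bt$, or the pullback of a flat affine group scheme of finite presentation over $X'_S$. A \emph{tame $\cG$-local system} is an fppf torsor $E$ with a connection for which the action is horizontal. Its $p$-curvature is an invariant vertical vector field, hence a horizontal section of $\Ad(E)\otimes Fr^*\sL'$, where $\Ad(E)=\Lie\Aut(E)$. In a trivialization we write $\nabla_\partial=\partial+A$.

\begin{defn}
For $c\in\mathbb{F}_p$, let $\cM^c$ be the algebraic stack of triples $(E,\nabla,\Psi)$, where $(E,\nabla)$ is a tame $\cP_\bt$-local system, $\Psi$ is a horizontal section of $\Ad(E)\otimes Fr^*\sL'$, and $\psi=c\Psi$. Thus
\[
\cM^0=\XX,\qquad \cM^1=\Loc .
\]
\end{defn}

\subsection*{The Hitchin base}
Choose a central extension $1\to Z\to G_1\to G\to1$, where $Z$ is a torus and $G_1$ has simply connected derived group. Let $\chi_1:\fg_1\to\fc_1=\fg_1/\!\!/G_1$ be the adjoint quotient. The group $\fz\rtimes\Gm$ acts on $\fg_1$ and $\fc_1$ by translation and scaling. Put
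\[
\fc=[\fc_1/\fz],\qquad \HB={\rm Sect}(X',\fc_{\sL'}).
\]
The stack $\HB$ is affine and of finite type over the stack of $\fz\otimes\sL'$-torsors on $X'$, so it is algebraic.

If $p\nmid|\pi_1(G_{\rm der})|$, then $\fz$ injects into $\Lie(G_1/G_{1,\rm der})$. In that case $\fg_1\cong\fg\oplus\fz$ as $G$-modules and $\fc=\fg/\!\!/G$, so $\HB$ is the usual Hitchin base.

Lift the weights to $G_1$. Let $\fp_1$ be the Lie algebra of the resulting parahoric group scheme, and let $\Ad_1(E)$ be its twist by $E$. It is an extension of $\Ad(E)$ by $\fz\otimes\cO_{X_S}$.

\begin{lem}\label{lem hitchin}
For $(E,\nabla,\Psi)\in\cM^c(S)$, the section $\Psi$ locally has horizontal lifts $\widetilde\Psi$ to $\Ad_1(E)\otimes Fr^*\sL'$. The sections $\chi_1(\widetilde\Psi)$ define a morphism $\cM^c\to\HB$.
\end{lem}

\begin{proof}
Choose a local generator with $\partial^p=\partial$, and any local lift $v$ of $\Psi(\partial)$. Then $\nabla_\partial v$ lies in $\fz\otimes\cO_{X_S}$, and $(\nabla_\partial^p-\nabla_\partial)v=c[v,v]=0$. So $v-\nabla_\partial^{p-1}v$ is a horizontal lift. The horizontal lifts therefore form a $\fz\otimes\sL'$-torsor on $X'_S$.

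The roots $\alpha_i$ occurring in a monomial of an invariant polynomial sum to zero, so $\sum_i\lfloor\alpha_i(\theta_x)\rfloor\le0$. Hence $\chi_1$ extends to a horizontal invariant morphism $\fp_1\to\fc_1\times X$. Thus $\chi_1(\widetilde\Psi)$ is horizontal and descends to $X'_S$.
\end{proof}

\section{Correspondence: Zero $p$-Curvature vs. Parahoric}\label{sect X}

In this section $p$ and $\bt$ are arbitrary. We extend the description of $\XX$ in \cite[\S5]{LS}, using $(*)$ in place of normal forms and tamely ramified coverings. For ${\rm GL}_n$, see also \cite{Barz,Shen2}.

\subsection{Residues}
Let $x\in D$, and let $\cP_x$ be the fiber of $\cP_\bt$ at $x$, with its action of $\Gm$ by loop rotation. The residue of $\nabla_\partial=\partial+A$ at $x$ is the element $\partial+A(x)$ of $\Lie(\cP_x\rtimes\Gm)$. It is well defined up to conjugation by $\cP_x$.

If $\psi=0$, the residue equals its $p$-th power. It is then semisimple, hence tangent to a maximal torus \cite[11.8]{Borel}. So it is conjugate to $\partial-\lambda$ for some $\lambda\in X_*(T)$, and only $\lambda$ modulo $p$ matters. Fix a finite set $\mathcal{I}$ of collections $\bl=(\lambda_x)_{x\in D}$ that represents each collection of such conjugacy classes once.

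\subsection{Logarithmic Higgs Bundles}
For an affine $X_S$-scheme $Y$ with a connection, let $Y^\nabla$ be the $X'_S$-scheme of horizontal sections. It is closed in the Weil restriction along $Fr$. If $Y$ is smooth and the $p$-curvature is zero, then $Y^\nabla$ is smooth by $(*)$.

Put $\cG'_\bl=(\cP_{\bt+\bl})^\nabla$. Let ${\rm Higgs}^{tame}_{\cG'_\bl}(X')$ be the stack of $\cG'_\bl$-torsors $E'$ with a section of $\Ad(E')\otimes\sL'$.

\begin{prop}\label{prop X}
We have $\XX\cong\coprod_{\bl\in\mathcal I}{\rm Higgs}^{tame}_{\cG'_\bl}(X')$. The identity component of $\cG'_\bl$ is $\cP_{(\bt+\bl)/p}$, and the two are equal if $p\nmid|\pi_1(G_{\rm der})|$.
\end{prop}

\begin{proof}
Let $E_\bl$ be the local system induced from the $T$-torsor $\cO_X(\sum\lambda_xx)$ with the connection $d$. Its residues are $\partial-\lambda_x$, and $\Aut(E_\bl)=\cP_{\bt+\bl}$.

Let $E$ be a local system on $X_S$ with zero $p$-curvature, and put $Y={\rm Isom}(E_\bl,E)$. Then $Y^\nabla\to X'_S$ is smooth. It is surjective away from $D'$ by Cartier descent. Let $s$ be a geometric point of $S$. By $(*)$ for the thickening $\Spec k(s)[z]/(z^p)$, the fiber of $Y^\nabla$ over $(x',s)$ is nonempty exactly when the fiber of $Y$ over $(x,s)$ has a $\mu_p$-fixed point. This says that the two residues are conjugate.

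Hence the locus in $S$ where $E$ has residues $\bl$ is open, and these loci partition $S$. On such a locus $E'=Y^\nabla$ is a $\cG'_\bl$-torsor, $E$ is the twist of $E_\bl$ by $E'$, and $\Ad(E')=\Ad(E)^\nabla$. This proves the first assertion.

The horizontal sections of the big cell of $\cP_{\bt+\bl}$ form an open subscheme of $\cG'_\bl$. Since $\cO_X(\lfloor a\rfloor x)^\nabla=\cO_{X'}(\lfloor a/p\rfloor x')$, this subscheme is the big cell of $\cP_{(\bt+\bl)/p}$. This identifies the identity component.

Finally, put $\eta=(\theta_x+\lambda_x)/p$ and $\cO'=k[[z^p]]$. By the affine Bruhat decomposition, $\cG'_\bl(\cO')$ is generated by $\cP_\eta(\cO')$ and its elements that normalize $T$. The class $(\mu,w)\in X_*(T)\rtimes W$ of such an element fixes $\eta$ and satisfies $p\mu\in\mathbb{Z}R^\vee$. If $p\nmid|\pi_1(G_{\rm der})|$, then $\mu\in\mathbb{Z}R^\vee$, and the element lies in $\cP_\eta(\cO')$. As $\cG'_\bl$ is smooth, its fibers are then connected.
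\end{proof}

\section{Nonabelian Hodge Correspondence in Good Characteristic}\label{sect good}

Throughout this section $p$ is good for $G$.

\subsection{Regular Centralizers}
Let $T_1\subseteq G_1$ be the preimage of $T$, and put $\hat G=(G_1\times T_1)/Z(G_1)$. The derived group of $\hat G$ is simply connected and its center is a torus. So $\hat G$ satisfies condition (C3) of \cite{Riche}. For such a group the following facts are known; see \cite[\S\S2.3, 3.2, 3.3]{Riche}, \cite[\S4.2]{BC} and \cite[7.13]{Jan}.
\begin{itemize}
\item The adjoint quotient $\hat\chi:\hat\fg\to\hat\fc$ has irreducible fibers of constant dimension, and it is smooth and surjective on $\hat\fg^{reg}$.
\item Regular semisimple elements exist, and those in $\hat\ft$ have centralizer $\hat T$.
\item There is a smooth affine commutative group scheme $\hat J$ over $\hat\fc$ whose pullback to $\hat\fg^{reg}$ is $\hat G$-equivariantly isomorphic to the centralizer group scheme.
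\end{itemize}
In particular the complement of $\hat\fg^{reg}$ has codimension at least two. As in \cite[\S3]{Ngo}, the isomorphism extends to a homomorphism $\hat a:\hat\chi^*\hat J\to\hat G\times\hat\fg$ whose value $\hat a_y$ at $y$ centralizes $y$. There is a tautological section $\hat\tau$ of $\Lie\hat J$ with $d\hat a_y(\hat\tau)=y$. By descent from $\hat\fg^{reg}$, the group $\hat J$ is $\fz\rtimes\Gm$-equivariant, contains $Z(\hat G)$, and maps to $\hat G/\hat G_{\rm der}$.

Define the tori $Z^\sharp=Z(\hat G)/Z$ and $Q=\hat G/G_1$. Define $\fz\rtimes\Gm$-equivariant group schemes over $\fc_1$ by
\[
J^\sharp=(\hat J/Z)\times_{\hat\fc}\fc_1,\qquad J=\ker(J^\sharp\to Q).
\]
The group $J^\sharp$ is smooth. Its subgroup $Z^\sharp$ surjects onto $Q$ with kernel $Z(G)$. Hence $J^\sharp\to Q$ is faithfully flat, $J$ is flat, and $J$ is smooth if $Z(G)$ is smooth. If $p\nmid|W|$, then $J$ is the usual regular centralizer of $G$.

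The section $\hat\tau$ gives a section $\tau$ of $\Lie J$. It is invariant under $\fz$, because we have divided by $Z$, and it has weight one under $\Gm$. So each $b\in\HB(S)$ gives group schemes $J_b\subseteq J_b^\sharp$ over $X'_S$ and a section $\tau_b$ of $\Lie J_b\otimes\sL'$.

\begin{lem}\label{lem a}
Let $(E,\nabla,\Psi)\in\cM^c(S)$ lie over $b$. There is a canonical horizontal homomorphism $a:Fr^*J_b\to\Aut(E)$ that fixes the local lifts $\widetilde\Psi$ and satisfies $da(\tau_b)=\Psi$.
\end{lem}

\begin{proof}
Let $\hat\cP$ be the parahoric group scheme of $\hat G$ with the lifted weights, and let $\hat\fp$ be its Lie algebra. We first extend $\hat a$ from $X\setminus D$ to a homomorphism $\hat\chi^*\hat J\to\hat\cP\times_X\hat\fp$ over $\hat\fp$, by reduction to the Iwahori case as in \cite{Yun}. The source is smooth over $X$ and the target is affine. So it suffices to check, at each $x\in D$, that $\cO$-points go to $\cO$-points.

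If $y\in\hat\fb$ is regular semisimple, its centralizer is a maximal torus of $\hat B$. Such elements are dense in $\hat\fb$ and $\hat J$ is flat. Hence $\hat a_y$ has image in $\hat B$ for every $y\in\hat\fb$. It follows that, if $y$ is in the Lie algebra of the standard Iwahori subgroup, then $\hat a_y$ sends $\cO$-points into that subgroup. By equivariance the same holds for every Iwahori subgroup. Every $y\in\hat\fp(\cO)$ reduces into a Borel subalgebra \cite[14.25]{Borel}, so it lies in the Lie algebra of an Iwahori subgroup of $\hat\cP(\cO)$. This gives the extension.

Now restrict to $\fp_1$, take the kernels of the maps to $Q$, and divide by $Z$. We get $\chi_1^*J\to\cP_\bt\times_X\fp_1$. This map is horizontal and equivariant for $\cP_\bt\times(\fz\rtimes\Gm)$. Over a point $y$ of $\fp_1$, it centralizes $y$ and sends $\tau$ to $y$ modulo $\fz$. Indeed, these are identities between morphisms from flat $X$-schemes, and they hold over $X\setminus D$. Twist by $E$ and pull back along the horizontal sections $\widetilde\Psi$. The results glue by equivariance.
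\end{proof}

\begin{lem}\label{lem twist}
In the situation of Lemma \ref{lem a}, let $P$ be a tame $Fr^*J_b$-local system with $p$-curvature $c'\tau_b$, where $c'\in\mathbb F_p$. Then $P\otimes E:=P\times^{Fr^*J_b}E$ is naturally an object of $\cM^{c+c'}(S)$ over $b$. This operation is unital and associative.
\end{lem}

\begin{proof}
The action of $Fr^*J_b$ on $P\times_{X_S}E$ is horizontal, so the product connection descends to the quotient. The sections $\Psi$ and $\widetilde\Psi$ and the homomorphism $a$ are invariant, so they descend too, and they remain horizontal. Over the fppf cover $P$ of $X_S$, the torsors $E$ and $P\otimes E$ are identified compatibly with these data. Hence the Hitchin image is still $b$, and the descended homomorphism is the one that Lemma \ref{lem a} attaches to $P\otimes E$. The latter fact gives associativity. The $p$-curvature of a product connection is the sum of the two $p$-curvatures, which descends to $da(c'\tau_b)+c\Psi=(c+c')\Psi$.
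\end{proof}

\subsection{The Stack $\cH$}
Let $\cA$ and $\cH$ be the stacks over $\HB$ of tame $Fr^*J_b$-local systems with $p$-curvature $0$ and $\tau_b$ respectively. Characters of $G$ give characters of $J$. Let $\cH^0\subseteq\cH$ be the open and closed substack where all the associated line bundles have degree zero.

The next lemma is the smoothness statement of \cite{CZ,LS}, in the generality that we need.

\begin{lem}\label{lem smooth}
Let $J'$ be a smooth affine commutative group scheme over $X'_S$, and let $q$ be a section of $\Lie J'\otimes\sL'$. The stack of tame $Fr^*J'$-local systems with $p$-curvature $q$ is algebraic and smooth over $S$.
\end{lem}

\begin{proof}
The stack of torsors is algebraic and locally of finite presentation \cite{HR}, and our stack is affine and of finite presentation over it. We check formal smoothness along a square-zero thickening of affine schemes with ideal $I$.

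Adding $\omega\in I\cdot Fr^*\Lie J'\otimes\sL$ to a connection changes $\psi(\partial)$ by
\[
\omega(\partial)^{[p]}+\partial^{p-1}\omega(\partial)-\omega(\partial)\qquad(\partial^p=\partial).
\]
The first term is zero. So the change is $-\mathsf C\omega$, where $\mathsf C$ is the Cartier operator in the sequence
\[
0\to\cO_{X'}\to Fr_*\cO_X\xrightarrow{d}Fr_*\sL\xrightarrow{\mathsf C}\sL'\to0 .
\]
This sequence is exact and locally split, as one sees from the eigenspaces of $\partial$.

Cover $X$ by two affine opens. On each, the torsor and its connection lift. Since $\mathsf C$ is surjective, we can correct the lift so that its $p$-curvature is $q$. On the intersection, the two lifted torsors are isomorphic, and the connections differ by a section of $\ker\mathsf C={\rm im}\,d$. So the two lifts are isomorphic as local systems, and they glue.
\end{proof}

\begin{prop}\label{prop H}
The morphism $\cH\to\HB$ is flat and locally of finite presentation, and $\cH^0\to\HB$ is surjective. If $Z(G)$ is smooth, then $\cH\to\HB$ is smooth.
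\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{lem smooth}. In general, define $\cH^\sharp$ like $\cH$ but with $J^\sharp$. It is smooth over $\HB$. Let $\cA_Q$ be the stack of tame $Q$-local systems with zero $p$-curvature. Since $J^\sharp\to Q$ is faithfully flat with kernel $J$,
\[
\cH=\cH^\sharp\times_{\cA_Q}\Spec k .
\]
By Proposition \ref{prop X} for $Q$, the identity component of $\cA_Q$ is $\Bun^0_Q(X')$. The homomorphism
\begin{equation}\label{eq tori}
\Bun^0_{Z^\sharp}(X')\to\Bun^0_Q(X')
\end{equation}
is faithfully flat, because it is the product of a surjection of abelian varieties and the map of classifying stacks induced by $Z^\sharp\to Q$.

Let $b$ be a geometric point of $\HB$. The action map $\Bun^0_{Z^\sharp}(X')\times\cH^\sharp_b\to\cH^\sharp_b$ is smooth and surjective. Its composite with $\cH^\sharp_b\to\cA_Q$ is flat: it factors as \eqref{eq tori} times the identity, then a shear automorphism of $\cA_Q\times\cH^\sharp_b$, then a projection. So $\cH^\sharp_b\to\cA_Q$ is flat. By the fiberwise criterion, $\cH^\sharp\to\HB\times\cA_Q$ is flat. Hence so is $\cH\to\HB$.

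For surjectivity, consider the vector space
\[
V=\ker\big(H^0(X',\Lie J^\sharp_b\otimes\sL')\to H^0(X',\Lie Q\otimes\sL')\big),
\]
which contains $\tau_b$. Let $\mathcal V$ be the Picard stack of tame $Fr^*J^\sharp_b$-local systems with $p$-curvature in $V$. The homomorphism $\mathcal V\to V$ is smooth by Lemma \ref{lem smooth}. The image of the identity component $\mathcal V^0$ is therefore an open subgroup of $V$, so it is all of $V$.

Choose $P\in\mathcal V^0$ over $\tau_b$. Its image in $\cA_Q$ lies in $\Bun^0_Q(X')$. By \eqref{eq tori}, we can make this image trivial by twisting $P$ with a point of $\Bun^0_{Z^\sharp}(X')$. This gives a point of $\cH_b$ whose induced $Fr^*J^\sharp_b$-local system lies in $\mathcal V^0$. Every character of $G$ extends to $\hat G/Z$, and so gives a character of $J^\sharp$. The point therefore lies in $\cH^0$.
\end{proof}

\subsection{Tame Parahoric Nonabelian Hodge Correspondence}

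\begin{thm}\label{thm good}
Let $p$ be good for $G$ and let $\bt$ be arbitrary. Then $\cH$ is an fppf $\cA$-torsor over $\HB$, smooth if $Z(G)$ is smooth, and $(P,E)\mapsto P\otimes E$ induces an isomorphism
\[
\cH\times^{\cA}\XX\longrightarrow\Loc
\]
over $\HB$. Over the fppf cover $\cH^0$ of $\HB$, it gives a degree-preserving isomorphism between $\XX$ and $\Loc$.
\end{thm}

\begin{proof}
Two objects $P_1,P_2$ of $\cH$ over the same point differ by the object $P_1\otimes P_2^{-1}$ of $\cA$. With Proposition \ref{prop H}, this shows that $\cH$ is a torsor. Lemma \ref{lem twist} defines the morphism. We may check that it is an isomorphism after the fppf base change $\cH\to\HB$. There it becomes $E\mapsto P\otimes E$ for the universal object $P$, with inverse $E\mapsto P^{-1}\otimes E$. Finally, $\deg(P\otimes E)=\deg P+\deg E$.
\end{proof}

\begin{rem}\label{rem sl2}
The two stacks need not be isomorphic \'etale locally. Let $G={\rm SL}_2$, $p=2$ and $D=\emptyset$. Let $X$ be a supersingular elliptic curve, with invariant vector field $\partial$, so that $\partial^2=0$. An \'etale local isomorphism would take the Higgs field $\left(\begin{smallmatrix}0&\epsilon\\1&0\end{smallmatrix}\right)$ over the dual numbers to a connection with $\det\psi=\epsilon$, where $\psi=\nabla_\partial^2$.

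Then $\psi$ vanishes nowhere modulo $\epsilon$, so locally there is a vector $v$ for which $q(v)=v\wedge\psi v$ is a unit. Write $\nabla_\partial v=(a+b\psi)v$. One finds $\partial q(v)=0$ and $\partial b=1$. Moreover $q((u_0+u_1\psi)v)=(u_0^2+\epsilon u_1^2)q(v)$. So we can arrange $q(v)=1$, and this determines $v$ modulo $\epsilon$. Then $b$ modulo $\epsilon$ is a global function, which contradicts $\partial b=1$.
\end{rem}

\section{Nonabelian Hodge Correspondence in Bad Characteristic}\label{sect bad}

\subsection{Special Curves}

\begin{prop}\label{prop special}
If $(X,D)$ is special, then for all $G$, $p$ and $\bt$ there is a degree-preserving isomorphism $\XX\cong\Loc$ over an \'etale cover of $\HB$.
\end{prop}

\begin{proof}
There is a rational form $\eta$ whose dual vector field satisfies $\partial^p=\partial$, such that $\sL=\cO_X(-D_0)\eta$ with $D_0\geq0$. On $\mathbb{P}^1$ take $dz/z$, with $D\subseteq\{0,\infty\}$. On an ordinary elliptic curve take a suitable invariant form. For an object of $\cM^c(S)$, the section $\Psi(\partial)$ is a global horizontal section of $\Ad(E)(-pD_0)$.

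Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $y\in\fg$ in a faithful representation. The polynomial
\[
M(t)=\prod_{v\in\mathbb F_p^n}\Big(t-\sum_i v_i\xi_i\Big)=t^{p^n}+\sum_{i<n}c_i(y)\,t^{p^i}
\]
has coefficients $c_i\in k[\fg]^G$, and $M(y)=0$ by the Cayley--Hamilton theorem. The functions $c_i(\Psi(\partial))$ are regular on $X_S$ and depend only on the Hitchin image. They come from functions on $\HB$.

Consider the space over $\HB$ of polynomials $A(t)=\sum_{i<n}a_it^{p^i}$ with $A^p-A\equiv t\pmod M$. The map $A\mapsto A^p-A \bmod M$ is an endomorphism of $\mathbb{G}_a^n$ with differential $-1$, so it is \'etale and surjective. Thus our space is an \'etale cover of $\HB$.

Over this cover, $A(\Psi(\partial))$ is a horizontal section of $\Ad(E)(-pD_0)$ that commutes with $\Psi$ and its lifts $\widetilde\Psi$. Replacing $\nabla$ by $\nabla\pm A(\Psi(\partial))\eta$ therefore keeps these sections horizontal and adds $\pm\Psi$ to the $p$-curvature. This gives mutually inverse morphisms between $\cM^0$ and $\cM^1$ that do not change $E$.
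\end{proof}

\subsection{Regular Nilpotent Elements}
Let $\fn_2$ be the sum of the root spaces of height at least two. Let $\fn^\circ\subseteq\fn$ be the open set where all simple root coordinates are nonzero. Over any extension field of $k$,
\begin{equation}\label{eq unique borel}
y\in\fn^\circ,\quad \Ad(g^{-1})y\in\fb\quad\Longrightarrow\quad g\in B .
\end{equation}
Indeed, if $g\in U\dot wB$, then $w^{-1}$ must send every simple root to a positive root.

In the rest of this subsection, $G$ is simple adjoint and $p$ is bad. Fix a Chevalley basis and put $e=\sum_{\gamma\in\Delta}e_\gamma$. Since the type is not $A$, we can fix a simple root $\alpha$ with coefficient at least two in the highest root. Let $x_\alpha:U\to\mathbb{G}_a$ be the corresponding coordinate, which is a homomorphism.

The next lemma is the form of non-reducedness that we need. For related results see \cite{Spr}, and see \cite{YZ} for the centralizer over the integers.

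\begin{lem}\label{lem phi}
There is a polynomial function $\varphi$ on $e+\fn_2$ such that
\[
\varphi(\Ad(u)y)=\varphi(y)+x_\alpha(u)^p
\]
for all points $u$ of $U$ and $y$ of $e+\fn_2$ with values in a $k$-algebra. It is homogeneous of degree $p$ when the coordinate $y_\beta$ has degree ${\rm ht}(\beta)-1$.
\end{lem}

\begin{proof}
We first recall why $U$ acts transitively on $e+\fn_2$ over any algebraically closed field. There are finitely many nilpotent orbits in every characteristic \cite[\S2.8]{Jan}. So one of them contains a dense open subset of $\fn^\circ$. By \eqref{eq unique borel}, $B$ has an open orbit in $\fn^\circ$. Since $T$ acts simply transitively on the simple root coordinates, $U$ has an open orbit in $e+\fn_2$. Orbits of unipotent groups on affine varieties are closed, so the action is transitive.

Now work over $\mathbb{Z}_{(p)}$. The orbit map $U\to e+\fn_2$ is faithfully flat on each fiber, hence faithfully flat. So the stabilizer $U_e$ is flat over $\mathbb{Z}_{(p)}$.

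Over $\mathbb{Q}$, the group $U_e$ is the exponential of the centralizer of $e$. This centralizer has a homogeneous basis whose heights are the exponents $1=m_1<m_2\le\cdots$ \cite{Kos}. We have $p<m_2$, by the following table.
\[
\begin{array}{c|cccc}
\text{type}&B_n,C_n,D_n&E_6&G_2,F_4,E_7&E_8\\\hline
m_2&3&4&5&7\\
\text{bad primes}&2&2,3&2,3&2,3,5
\end{array}
\]
So over $\mathbb{Q}$ the universal point of $U_e$ is $u=\exp(x_\alpha(u)e+v)$, where $v$ has only components of height greater than $p$. Let $h\in\ft$ be the fundamental coweight of a simple root $\gamma_1$. The component of height $p$ of $\Ad(u)h$ is
\begin{equation}\label{eq height p}
-\frac{x_\alpha(u)^p}{p!}\,\ad(e)^{p-1}e_{\gamma_1}.
\end{equation}

For a suitable $\gamma_1$, some coefficient of $\ad(e)^{p-1}e_{\gamma_1}$ is prime to $p$. Indeed, if the Dynkin diagram contains a path $\gamma_1,\dots,\gamma_p$, then the coefficient of $e_{\gamma_1+\dots+\gamma_p}$ is $\pm1$. The only other case is $G_2$ with $p=3$. There we take $\gamma_1$ long and get the coefficient $\pm2$.

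The coefficients of \eqref{eq height p} lie in the torsion-free ring $\cO(U_e)$. Hence $x_\alpha^p\in p\,\cO(U_e)$. Over $k$, the homomorphism $x_\alpha^p$ therefore vanishes on the group scheme $U_e$. It descends to a function $\varphi$ on $U/U_e=e+\fn_2$. The degree is obtained by conjugating with $\rho^\vee$.
\end{proof}

For example, in type $C_2$ with $p=2$, the function $\varphi$ is the coordinate of the highest root.

A weight $\vartheta$ lies in the \emph{closed alcove} if $0\le\beta(\vartheta)\le1$ for all $\beta\in R^+$.

\begin{prop}\label{prop obstruction}
Let $\nabla$ be a connection on a $B$-torsor over $K$. Let $\vartheta_x$, $x\in X$, be weights in the closed alcove, equal to zero outside $D$. Suppose that for each $x\in X$ there are a generator $\partial$ of $\sL^{-1}$ at $x$ and a trivialization over $K$ in which
\[
\nabla_\partial=\partial+A,\qquad A,\ \psi(\partial)\in\fp_{\vartheta_x}(\cO_{X,x}),\qquad \psi(\partial)\in e+\fn_2(K).
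\]
Then $(X,D)$ is special.
\end{prop}

\begin{proof}
\emph{Step 1: a rational section of $\sL^{1-p}$.}
Let $\partial$ be any nonzero rational vector field. Choose a trivialization with $y:=\psi(\partial)\in e+\fn_2(K)$. The component of height one of the identity $\partial y+[A,y]=0$ shows that $A\in\fn(K)$, since $G$ is adjoint. Over the dual numbers,
\[
\varphi(y+\epsilon\,\partial y)=\varphi(\Ad(1-\epsilon A)y)=\varphi(y)+(-\epsilon A_\alpha)^p=\varphi(y).
\]
So $\partial\varphi(y)=0$, and $\varphi(y)=s^p$ for some $s\in K$. After the gauge transformation by $u_\alpha(-s)\in U_\alpha(K)$ we have $\varphi(y)=0$.

Two trivializations with $y\in e+\fn_2(K)$ and $\varphi(y)=0$ differ by some $u\in U(K)$ with $x_\alpha(u)=0$. So they give the same coordinate $A_\alpha$, which we call $\zeta(\partial)$.

Replacing $\partial$ by $v\partial$ multiplies $A$ by $v$ and $y$ by $v^p$. The horizontal gauge transformation $\rho^\vee(v^{-p})$ restores both conditions on $y$, because $\varphi$ is homogeneous. Hence $\zeta(v\partial)=v^{1-p}\zeta(\partial)$. Thus $\zeta$ is a rational section of $\sL^{1-p}$. Pushing the connection forward along $x_\alpha$ and computing its $p$-curvature gives
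\begin{equation}\label{eq zeta}
\partial^{p-1}\zeta(\partial)-\kappa\,\zeta(\partial)=1,\qquad\text{where }\partial^p=\kappa\,\partial .
\end{equation}

\emph{Step 2: $\zeta$ has no poles.}
Fix $x$, put $\vartheta=\vartheta_x$, and start from the trivialization in the hypothesis. Each coordinate $y_\beta$ has at most a simple pole, and has none unless $\beta(\vartheta)=1$.

Suppose that a root $\beta$ of height two has $\beta(\vartheta)=1$. The highest root then also takes the value one. So any simple root that is nonzero on $\vartheta$ occurs in $\beta$ and has coefficient one in the highest root. Outside type $A$, the simple roots with coefficient one are pairwise non-adjacent ends of the Dynkin diagram. Hence $\vartheta$ is the fundamental coweight of an end $\gamma$, and $\beta$ is the only such root of height two. A gauge transformation in $U_\gamma(z^{-1}\cO_{X,x})$ then makes $y_\beta=0$ and preserves the hypothesis.

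So we may assume that all coordinates of height two are regular. The other coordinates have degree at least two, so $\varphi(y)=s^p$ has a pole of order at most $p/2$. Hence $s$ is regular, and $u_\alpha(-s)$ also preserves the hypothesis. By the choice of $\alpha$ we have $\alpha(\vartheta)<1$. Therefore $\zeta(\partial)=A_\alpha$ is regular at $x$.

\emph{Step 3.}
By \eqref{eq zeta}, $\zeta\neq0$, so $\deg\sL\le0$. Thus either $X=\mathbb{P}^1$ and $\deg D\le2$, or $X$ has genus one and $D$ is empty. In the second case take $\partial$ invariant. Then $\zeta(\partial)$ is constant, and \eqref{eq zeta} gives $\kappa\ne0$. So $X$ is ordinary.
\end{proof}

\subsection{Filtrations of the Nilpotent Fiber}\label{subsect filt}
In this subsection $G$ and $p$ are arbitrary. For $c\in\{0,1\}$, let $\cN^c$ be the fiber of $\cM^c$ over $0\in\HB$. We use only the following two properties.
\begin{enumerate}
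\item[(N1)] The map $\cN^c\to\cM^c$ is a homeomorphism onto its image and is fully faithful on points with values in reduced schemes. At its points $\Psi$ is nilpotent.
\item[(N2)] A family over a reduced base lifts to $\cN^c$ if, away from $D$, it has a horizontal reduction to $B$ for which $\Psi$ takes values in $\fn$.
\end{enumerate}
For (N1), note that no nonzero element of $\fz$ is nilpotent, so the automorphism group of $0\in\HB$ is infinitesimal. For (N2), note that $\fn$ lifts $B$-equivariantly to $\fg_1$, and $\chi_1$ is zero on this lift.

Let $\bw=(w_x)\in W^D$. Changing the gluing at each $x\in D$ by the constant element $\dot w_x$ identifies our stacks for $\bt$ with those for $\bw\bt=(w_x\theta_x)$. It does not change the objects away from $D$. We make this identification silently.

A \emph{split point} is a triple with $\Psi=0$ that is induced, through some inclusion $T\subseteq\cP_{\bw\bt}$, from a tame $T$-local system $L$ with zero $p$-curvature. It lies in both $\cN^0$ and $\cN^1$. The torus $T$ acts on it, and the root spaces of $\Ad(E)$ are the line bundles with connection
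\[
L_\beta=(\beta_*L)\Big(\sum_{x\in D}\lfloor\beta(w_x\theta_x)\rfloor x\Big).
\]

A \emph{flag} of $m=(E,\nabla,\Psi)\in\cN^c(k)$ is a horizontal reduction $\sigma$ of the generic fiber $E_K$ to $B$ for which $\Psi$ lies in $\fn$. We call $m$ \emph{principal} if it has a flag for which $\Psi$ lies in $\fn^\circ$. By \eqref{eq unique borel}, this is then its only flag.

The following two notions make sense on an abstract stack. A \emph{filtration} of $m$ is a morphism $f:[\mathbb{A}^1/\Gm]\to\cN^c$ with an isomorphism $f(1)\cong m$. It defines a cocharacter $\lambda_f$ of $\Aut(f(0))$. A $k$-point is \emph{toral} if its automorphism group contains a torus of dimension $\dim T$. The next lemma adapts the usual description of filtrations of torsors \cite{HL,Hei}.

\begin{lem}\label{lem rees}
Let $m\in\cN^c(k)$.
\begin{enumerate}
\item A flag $\sigma$ extends to a reduction of $m$ to $\cB_{\bw\bt}$ for some $\bw$. The associated $T$-local system defines a split point $\gr_\sigma m$. Each strictly dominant $\lambda\in X_*(T)$ gives a filtration $f_{\sigma,\lambda}$ of $m$ with $f_{\sigma,\lambda}(0)=\gr_\sigma m$ and cocharacter $\lambda$.
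\item Let $f$ be a filtration of $m$ with $f(0)$ toral. Let $T'$ be a maximal torus of $\Aut(f(0))$ containing $\lambda_f$. Then there are a flag $\sigma$ and an identification $T'=T$ such that $\lambda_f$ is dominant and $\Psi_\gamma=0$ for each $\gamma\in\Delta$ with $\gamma(\lambda_f)=0$. If $\lambda_f$ is strictly dominant, then $f\cong f_{\sigma,\lambda_f}$, compatibly with $T'=T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the decomposition $G(\cK)=\bigcup_w\cP_\theta(\cO)\dot w^{-1}B(\cK)$, we can choose $\bw$ so that, on each formal disc, $E$ has a section that lies generically in $\sigma$. The closure of $\sigma$ is then a $\cB_{\bw\bt}$-torsor. It is compatible with $\nabla$ and $\Psi$, because it is so generically. Conjugation by $\lambda(t)$ extends to a family of horizontal endomorphisms of $\cB_{\bw\bt}$ over $\mathbb{A}^1$, equal at $t=0$ to the projection onto $T$. Pushing out along this family gives $f_{\sigma,\lambda}$, which lies in $\cN^c$ by (N2).

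(2) The generic fiber of $f(0)$ is a trivial $G$-torsor \cite[8.6]{BS}, on which $T'$ acts faithfully. Split maximal tori of $G_K$ are conjugate. So there is a trivialization in which $T'$ is $T$ and $\lambda=\lambda_f$ is dominant.

This trivialization extends $\Gm$-equivariantly over $\mathbb{A}^1_K$. Indeed, it lifts equivariantly to each $K[t]/(t^n)$ by smoothness and linear reductivity, and a compatible system of graded homomorphisms to these rings comes from one to $K[t]$.

In this trivialization the family is $(\partial+\Ad(\lambda(t))A,\ \Ad(\lambda(t))\Psi)$, where $(\partial+A,\Psi)$ is the generic fiber of $m$. The value at $t=0$ exists and is $T$-invariant. So $A$ and $\Psi$ lie in $\ft\oplus\bigoplus_{\beta(\lambda)>0}\fg_\beta$. The component of $\Psi$ in $\ft$ is zero by nilpotence. This gives the flag.

If $\lambda$ is strictly dominant, then $f$ and $f_{\sigma,\lambda}$ are compatibly identified over $X\times\Gm$ and over $\mathbb{A}^1_K$. So they are identified outside finitely many points of the smooth surface $X\times\mathbb{A}^1$. The scheme of isomorphisms of two torsors is affine, so the identification extends.
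\end{proof}

Apply (2) to the filtration of a toral point defined by a regular cocharacter of its own maximal torus. We see that the toral points are exactly the split points. By (N1), they form the same topological space $\cT$ in $\cN^0$ and in $\cN^1$, because they lie in the closed substack $\{\Psi=0\}$ common to $\cM^0$ and $\cM^1$.

\begin{lem}\label{lem principal}
A point $m$ is principal if and only if exactly one isomorphism class of toral points occurs as $f(0)$ for a filtration $f$ of $m$.
\end{lem}

\begin{proof}
If $m$ is principal, its flag is unique. In Lemma \ref{lem rees}(2) the cocharacter must then be strictly dominant, so $f(0)\cong\gr_\sigma m$. This point does occur, by Lemma \ref{lem rees}(1).

Suppose that $m$ is not principal and that some toral point occurs. Then $m$ has a flag with $\Psi_\gamma=0$ for some $\gamma\in\Delta$. Trivialize this flag over $K$, and let $P_\gamma\supset B$ be the minimal parabolic subgroup of $\gamma$. Both $\Psi$ and $\psi=c\Psi$ lie in the Lie algebra of the unipotent radical of $P_\gamma$. So every horizontal $K$-point of $P_\gamma/B=\mathbb{P}^1$ is a flag, and the induced connection on $\mathbb{P}^1_K$ has zero $p$-curvature. It descends to a conic over $K^p$, which has a rational point. Hence the horizontal points form a translate of $\mathbb{P}^1(K^p)$ by an element of ${\rm PGL}_2(K)$. We obtain flags $\sigma:X\to P_\gamma/B$ of unbounded degree.

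Fix a divisor $D_1$ with $\Ad(E)\subseteq\fg\otimes\cO_X(D_1)$. The subbundle of $\Ad(E)$ defined by $\sigma$ and $\fn$ is contained in $\sigma^*(G\times^B\fn)(D_1)$. So the root line bundles of $\gr_\sigma m$ satisfy
\[
\sum_{\beta\in R^+}\deg L_\beta\le-2\deg\sigma+|R^+|\deg D_1 .
\]
The degrees of the line bundle summands of a fixed vector bundle are bounded. Hence the points $\gr_\sigma m$ fall into infinitely many isomorphism classes.
\end{proof}

Let $m_0\in\cT$, and let $T'$ be a maximal torus of $\Aut(m_0)$. Let $\Lambda^c(m_0)\subseteq X_*(T')$ be the set of cocharacters $\lambda_f$, where $f$ is a filtration of a principal point of $\cN^c$ together with an isomorphism $f(0)\cong m_0$. By Lemma \ref{lem rees}, $\Lambda^c(m_0)$ is the set of lattice points in a union of open Weyl chambers. We say that these chambers \emph{occur} in $\cN^c$, and we write $n^c(m_0)$ for their number.

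\begin{lem}\label{lem n}
\begin{enumerate}
\item Any isomorphism $\Phi:\cN^0\to\cN^1$ induces a homeomorphism of $\cT$ with $n^1\circ\Phi=n^0$.
\item A chamber occurs in $\cN^0$ if and only if $L_\gamma\otimes Fr^*\sL'$ has a nonzero horizontal section for each of its simple roots $\gamma$. Every chamber that occurs in $\cN^1$ occurs in $\cN^0$. In particular $n^1\le n^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The isomorphism preserves toral points, and it preserves principal points by Lemma \ref{lem principal}. So it identifies the sets $\Lambda^c$. Two elements $\lambda,\lambda'$ of $\Lambda^c(m_0)$ lie in the same chamber exactly when $i\lambda+j\lambda'\in\Lambda^c(m_0)$ for all positive integers $i,j$. Hence the number of chambers is preserved.

(2) If $m$ is principal, for either value of $c$, the components $\Psi_\gamma$ are nonzero horizontal sections of the bundles $L_\gamma\otimes Fr^*\sL'$ of $\gr_\sigma m$. Conversely, given such sections, keep the local system of $m_0$ and let $\Psi$ be their sum. This is a principal point of $\cN^0$ with associated graded $m_0$.
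\end{proof}

The next result shows that an isomorphism cannot compensate for a missing chamber by moving the toral points.

\begin{prop}\label{prop count}
If there is a degree-preserving isomorphism $\Phi:\cN^0\to\cN^1$, then $n^0=n^1$.
\end{prop}

\begin{proof}
Let $\cT_{d,\delta}\subseteq\cT$ consist of the points of degree $d$ whose automorphism group has dimension at most $\delta$. It is mapped onto itself by $\Phi$.

For a split point and a root $\beta$, the vector group $H^0(X',L_\beta^\nabla)$ acts faithfully through the root subgroup. Also $p\deg L_\beta^\nabla\ge\deg L_\beta-(p-1)\deg D$. So on $\cT_{d,\delta}$ the degrees of all the $L_\beta$ are bounded above. Since $R=-R$ and $d$ is fixed, $\deg L\in X_*(T)$ takes finitely many values.

The pairs $(\bw,L)$ with these degrees form a stack of finite type, whose image in $\cM^0$ contains $\cT_{d,\delta}$. So $\cT_{d,\delta}$ is noetherian. On this stack of pairs, $n^0$ is upper semicontinuous by Lemma \ref{lem n}(2). By Chevalley's theorem, the sets
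\[
\Sigma_j=\{m_0\in\cT_{d,\delta}:\ n^0(m_0)\ge j\}
\]
are constructible in $\cT_{d,\delta}$. By Lemma \ref{lem n}, $\Phi(\Sigma_j)=\{n^1\ge j\}\subseteq\Sigma_j$.

It remains to show that a homeomorphism $\Phi$ of a noetherian space cannot map a constructible set $\Sigma$ properly into itself. We use noetherian induction on $\overline\Sigma$. Suppose that $\Phi(\Sigma)\subseteq\Sigma\neq\emptyset$. The descending chain $\Phi^i(\overline\Sigma)$ stabilizes, so $\Phi(\overline\Sigma)=\overline\Sigma$. The constructible set $\Sigma'=\overline\Sigma\setminus\Sigma$ has strictly smaller closure, and $\Phi^{-1}(\Sigma')\subseteq\Sigma'$. By induction this inclusion is an equality, and so $\Phi(\Sigma)=\Sigma$.
\end{proof}

\subsection{The Range of the Correspondence}

\begin{prop}\label{prop missing}
If $p$ is bad for $G$ and $(X,D)$ is not special, then $n^1(m_0)<n^0(m_0)$ for some $m_0\in\cT$.
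\end{prop}

\begin{proof}
Choose integers $\varepsilon_x$, $x\in D$, with $\sum\varepsilon_x\equiv\deg\sL\pmod 2$. This is possible because $\deg\sL$ is even when $D$ is empty. Choose a line bundle $N$ on $X'$ with $N^2\cong\sL'(-\sum\varepsilon_xx')$.

Every orbit of $\mathbb{Z}R^\vee\rtimes W$ meets the closed alcove, and $w\rho^\vee-\rho^\vee\in\mathbb{Z}R^\vee$. So there are $w_x\in W$ and $\lambda_x\in\mathbb{Z}R^\vee$ such that
\[
\vartheta_x=w_x\theta_x+\nu_x,\qquad\text{where }\nu_x=\lambda_x+p\,\varepsilon_x\rho^\vee,
\]
lies in the closed alcove. Put $\vartheta_x=\nu_x=0$ for $x\notin D$. Let $m_0$ be the split point given by $\bw$ and
\[
L=(2\rho^\vee)_*Fr^*N^{-1}\otimes\cO_X\Big(\sum_x\lambda_xx\Big),
\]
with its natural connection. For $\gamma\in\Delta$ we have horizontal isomorphisms
\[
\gamma_*L\otimes Fr^*\sL'\cong\cO_X\Big(\sum_x\gamma(\nu_x)x\Big),\qquad
L_\gamma\otimes Fr^*\sL'\cong\cO_X\Big(\sum_x\lfloor\gamma(\vartheta_x)\rfloor x\Big),
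\]
where the right sides carry the connection $d$. The coefficients $\lfloor\gamma(\vartheta_x)\rfloor$ are $0$ or $1$, and a $p$-th power has no simple pole. So the horizontal sections of the second bundle are exactly the constants. By Lemma \ref{lem n}(2), the dominant chamber occurs in $\cN^0$.

Suppose that it occurs in $\cN^1$. Then there is a principal $m=(E,\nabla,\psi)$ with a $T$-equivariant isomorphism $\gr_\sigma m\cong m_0$. Each $\psi_\gamma$ is a nonzero constant. Fix $x\in X$ and a generator $\partial$ of $\sL^{-1}$ at $x$. In a local frame of $L$, the function $\psi_\gamma(\partial)$ has order $\gamma(\nu_x)$ at $x$. Change the frame by the $K$-point of the adjoint torus that makes all $\psi_\gamma(\partial)$ equal to $1$. This multiplies the root space of $\beta$ by $z^{-\beta(\nu_x)}$, up to a unit. So the adjoint bundle of $m_0$ becomes the lattice $\fp_{\vartheta_x}(\cO_{X,x})$.

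A section at $x$ of the reduction in Lemma \ref{lem rees}(1) trivializes both $m$ and $\gr_\sigma m$, and their adjoint bundles give the same lattice in $\fg(K)$. Normalize this section by the adjoint torus in the same way. Then $\Ad(E)$ also becomes $\fp_{\vartheta_x}(\cO_{X,x})$.

Now project to a simple adjoint factor of $G$ for which $p$ is bad. The resulting connection satisfies the hypothesis of Proposition \ref{prop obstruction} at every $x$. So $(X,D)$ is special, a contradiction.
\end{proof}

\begin{thm}\label{thm iff}
For any $G$, $(X,D)$ and $\bt$, the following are equivalent.
\begin{enumerate}
\item The prime $p$ is good for $G$, or $(X,D)$ is special.
\item There is a degree-preserving isomorphism $\XX\cong\Loc$ over an fppf cover of $\HB$.
\item There is a degree-preserving isomorphism of $k$-stacks $\cN^0\cong\cN^1$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm good} and Proposition \ref{prop special} show that (1) implies (2). The point $0$ lifts to a $k$-point of any fppf cover, so (2) implies (3). Propositions \ref{prop count} and \ref{prop missing} show that (3) implies (1).
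\end{proof}

\begin{rem}
Properties (N1) and (N2) also hold for the nilpotent fibers defined with $\fg/\!\!/G$, and for their reduced substacks. So the failure in bad characteristic depends neither on the choice of Hitchin base nor on the scheme structure of the fiber. When $p$ is good and divides $|\pi_1(G_{\rm der})|$, Theorem \ref{thm good} is a statement over the refined base, and we make no claim over the coarse one.
\end{rem}

\end{document}
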